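# The sharp high Reynolds number limit of the dissipation bound in body-forced plane shear flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider incompressible flow between free-slip planes, driven by a steady shearing body force. For smooth forces, Doering, Eckhardt & Schumacher (2003) proved that the dissipation factor $\beta=\epsilon\ell/U^3$ obeys $\beta\le\beta_\infty+O(Re^{-4/5})$, with an explicit constant $\beta_\infty$. We reduce the correction to an explicit term of order $Re^{-1}$. For the half-cosine force this term is negative:
$$\beta\le\frac{\pi^2}{\sqrt{216}}-\frac{\pi^2}{12\,Re}+o(Re^{-1}).$$
We then show that the leading constant is optimal once vanishing perturbations of the force are allowed. For a class of shapes that contains every single harmonic, we construct smooth time-periodic Navier–Stokes solutions with $\beta\to\beta_\infty$. Their forces converge to the steady shearing force in $L^p$ for every finite $p$, uniformly in time. No flow driven by such forces has a larger limit.

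## 1. Introduction

Variational methods bound the power consumed by a turbulent flow without any closure assumption (Howard 1972; Doering & Constantin 1994). For body-forced flow, Childress, Kerswell & Gilbert (2001) and, more recently, Rajkotia-Zaheer & Goluskin (2025) obtained bounds at a given force amplitude. Doering & Foias (2002) worked instead with the rms velocity $U$. They showed that $\beta=\epsilon\ell/U^3$ is at most $c_1/Re+c_2$, with coefficients fixed by the shape of the force.

Doering, Eckhardt & Schumacher (2003), hereafter DES, optimized this argument for a shearing force between free-slip planes. They obtained $\beta\le\beta_\infty+O(Re^{-3/4})$, with the rate $Re^{-4/5}$ for smooth shapes. For the half-cosine force, $\beta_\infty=\pi^2/\sqrt{216}$. Petrov, Lu & Doering (2005) added the balance parameter of Nicodemus, Grossmann & Holthaus (1997). They assumed that the maximizing field is streamwise invariant with one spanwise wavenumber, and computed a bound fitted by $\beta_\infty+2.158\,Re^{-1.28}$. To our knowledge this is the lowest estimate available at large $Re$. Other force shapes were examined by Rollin, Dubief & Doering (2011).

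A separate question is whether solutions come close to such bounds. Bruè & De Lellis (2023) constructed forced flows whose dissipation on a finite time interval survives the inviscid limit. Cheskidov (2023) obtained time-periodic flows for which $\beta$ has a positive limit, with forces converging in $C(\mathbb R;L^2)$. This shows that the Doering–Foias scaling is sharp. His limiting force is time dependent and is produced by the construction, and the result does not identify the best constant for a given force.

In this paper we address both questions for plane shear flow. Theorem 1 gives a bound with an explicit $Re^{-1}$ correction for all Leray–Hopf solutions. For the half-cosine force it lies strictly below $\beta_\infty$ at every sufficiently large $Re$. Theorem 2 shows that $\beta_\infty$ itself is attained in the limit, by solutions whose forces converge to the prescribed steady force in the topology used by Cheskidov.

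Section 2 fixes the notation. The upper bound is proved in section 3 and the extremal flows are constructed in section 4. Section 5 compares the results with earlier work.

## 2. Preliminaries

We measure lengths in units of the channel width $\ell$. The velocity $\mathbf u=(u,v,w)$ satisfies
$$\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u+\nabla P=\nu\nabla^2\mathbf u+F\phi(y)\,\mathbf e_x+\mathbf g,\qquad\nabla\cdot\mathbf u=0.\tag{2.1}$$
It has periods $L_x$ and $L_z$ in $x$ and $z$, and $v=\partial_yu=\partial_yw=0$ at $y=0,1$. The amplitude $F$ is positive, and $\mathbf g=(g_1,g_2,g_3)$ is a perturbation of the force. The problem of DES is the case $\mathbf g=0$.

Angle brackets denote the volume and long time average, taken with a generalized limit if necessary. We write $\|\cdot\|$ for the norm in $L^2(0,1)$ and $\|\cdot\|_p$ for the volume-normalized $L^p$ norm in the channel.

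The shape $\phi$ is smooth, with $\langle\phi\rangle=0$, $\|\phi\|=1$ and $\phi'(0)=\phi'(1)=0$. Its potential
$$\Phi(y)=\int_0^y\phi$$
vanishes at both walls, and we assume that it has finitely many zeros. (DES use the opposite sign for $\Phi$.) The half-cosine force has $\phi=\sqrt2\cos\pi y$ and $\Phi=(\sqrt2/\pi)\sin\pi y$.

We consider Leray–Hopf solutions for which the running time averages of $\|\mathbf u\|_2^2$ and $\|\mathbf g\|_2^2$ are bounded and $U>0$. Here
$$U=\langle|\mathbf u|^2\rangle^{1/2},\quad Re=\frac U\nu,\quad\epsilon=\nu\langle|\nabla\mathbf u|^2\rangle,\quad\beta=\frac\epsilon{U^3},\quad\eta=\frac{\langle|\mathbf g|^2\rangle^{1/2}}F .$$
The constant found by DES is
$$\beta_\infty=\frac1{\sqrt{27}\,\langle|\Phi|\rangle}.$$

## 3. Bounds for the energy dissipation

In this section we choose units with $U=1$, so that $\nu=1/Re$ and $\epsilon=\beta$.

### 3.1. The variational inequality

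Let $\bar u(y)$ be the horizontal and time average of $u$. The energy inequality gives
$$\beta\le F\big(\langle\phi\bar u\rangle+\eta\big).\tag{3.1}$$
It also shows that $\|\mathbf u(t)\|_2=O(t^{1/2})$, so time derivatives of linear functionals of $\mathbf u$ average to zero.

Following DES, take a multiplier $\Psi\in H_0^1(0,1)$ and test (2.1) against $\psi\,\mathbf e_x$, where $\psi=\int_0^y\Psi$. Since $\langle\phi\psi\rangle=-\langle\Phi\Psi\rangle$ and $|\psi|\le\sup|\Psi|$, we obtain
$$\langle\Psi uv\rangle\ge FM-\nu\langle\Psi'\bar u\rangle,\qquad M=\langle\Phi\Psi\rangle-\eta\sup|\Psi|.\tag{3.2}$$

DES estimate the left side by $2|uv|\le u^2+v^2$. An incompressible field comes close to equality only if its horizontal wavenumbers are large, and this costs dissipation. The first two lemmas measure the cost.

**Lemma 1:** Let $r\in C_c^\infty(0,1)$ with $|r|\le1$, let $0\le\vartheta\le\pi/2$, and set
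$$\lambda(y)=\pi\cos\vartheta+\big(\tfrac12r'+\pi r\cot\pi y\big)\sin\vartheta .\tag{3.3}$$
Then $\int_0^1\lambda|V|^2dy\le\|V\|\,\|V'\|$ for every complex-valued $V\in H_0^1(0,1)$.

*Proof:* By passing to $|V|$ and using density, we may take $V$ real, smooth and compactly supported. Put $W=V'-\pi V\cot\pi y$. Integration by parts gives
$$\|W\|^2=\|V'\|^2-\pi^2\|V\|^2,\qquad\int\big(\tfrac12r'+\pi r\cot\pi y\big)V^2=-\int rVW .$$
Hence $\int\lambda V^2\le\|V\|\big(\pi\|V\|\cos\vartheta+\|W\|\sin\vartheta\big)\le\|V\|\,\|V'\|$. *QED.*

**Lemma 2:** Let $\lambda$ be given by (3.3), and suppose that $\sigma\ge0$ and $\Psi^2\le1+2\sigma\lambda$. Then every divergence-free $H^1$ field with $v=0$ on the walls satisfies
$$2\langle\Psi uv\rangle\le\langle|\mathbf u|^2\rangle+\tfrac12\sigma^2\langle|\partial_x\mathbf u|^2+|\partial_z\mathbf u|^2\rangle .\tag{3.4}$$

*Proof:* It suffices to treat one horizontal Fourier mode, with wavevector $(k_x,k_z)$ of length $k$. If $k=0$ then $\hat v=0$ and there is nothing to prove. Otherwise put
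$$\rho=1+\tfrac12\sigma^2k^2,\qquad d=\hat u-\frac\Psi\rho\,\hat v,\qquad V=\hat v\,\exp\Big(\frac{ik_x}\rho\int_0^y\Psi\Big).$$
Incompressibility reads $\hat v'+ik_x(\Psi/\rho)\hat v=-i(k_xd+k_z\hat w)$. Therefore $|V'|^2\le k^2(|d|^2+|\hat w|^2)$.

The right side of (3.4) minus the left side, multiplied by $\rho$, is
$$\int_0^1\Big[\rho^2\big(|d|^2+|\hat w|^2\big)+(\rho^2-\Psi^2)|\hat v|^2\Big]dy\ \ge\ \frac{\|V'\|^2}{k^2}+\sigma^2k^2\|V\|^2-2\sigma\int_0^1\lambda|V|^2dy .$$
We used $\rho^2\ge1+\sigma^2k^2$. The first two terms on the right sum to at least $2\sigma\|V\|\,\|V'\|$, and Lemma 1 finishes the proof. *QED.*

The next lemma holds at every Reynolds number. Its proof shifts the mean flow by a multiple of $\Psi'$. Such a shift also appears in the maximizers of Petrov *et al.* (2005).

**Lemma 3:** Let $\Psi$ and $\sigma$ be as in Lemma 2, with $M>0$. Set
$$R^2=1+\frac{\sigma^2\beta}{2\nu}+\nu^2\|\Psi'\|^2,\qquad j=\eta-\nu\langle\phi'\Psi\rangle .$$
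Then
$$\beta\le\frac1M\Big(\frac{R^3}{\sqrt{27}}+\frac{jR^2}3+\frac{j^2R}4\Big).\tag{3.5}$$

*Proof:* Apply Lemma 2 to $\mathbf u-\bar u\,\mathbf e_x$ and average in time. The horizontal mean of $v$ vanishes, so (3.2) gives
$$2FM-2\nu\langle\Psi'\bar u\rangle\le1-\|\bar u\|^2+\frac{\sigma^2\beta}{2\nu}.$$
With $\xi=\|\bar u-\nu\Psi'\|$ this says $2FM\le R^2-\xi^2$. In particular $\xi\le R$.

Also $\langle\phi\bar u\rangle\le\xi+\nu\langle\phi\Psi'\rangle$, so (3.1) gives $0\le\beta\le F(\xi+j)$. Writing $\xi_0=R/\sqrt3$, we find
$$2M\beta\le(\xi+j)(R^2-\xi^2)=\frac{2R^3}{\sqrt{27}}+\frac{2jR^2}3-(\xi-\xi_0)^2(\xi+2\xi_0)-j(\xi-\xi_0)(\xi+\xi_0).$$
The last two terms together are at most $(\xi+\xi_0)j^2/4\le j^2R/2$. *QED.*

### 3.2. Evaluating the bound

Define three numbers that depend only on the shape of the force:
$$\gamma=-\frac{\langle\phi'\operatorname{sign}\Phi\rangle}{\langle|\Phi|\rangle},\qquad\kappa=\frac{\langle|\pi\Phi\cot\pi y-\frac12\phi|\rangle}{\langle|\Phi|\rangle},\qquad C_\phi=\frac{\pi^2+\kappa^2-\gamma}3 .$$

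**Theorem 1:** (a) If $\mathbf g=0$, then
$$\beta\le\beta_\infty-\frac{C_\phi}{Re}+o(Re^{-1})\qquad\text{as }Re\to\infty,\tag{3.6}$$
where the remainder depends only on $\phi$ and $Re$. For the half-cosine force, $C_\phi=\pi^2/12$.

(b) Along any sequence of solutions with $Re\to\infty$ and $\eta\to0$, we have $\limsup\beta\le\beta_\infty$.

*Proof:* Let $\Psi_\delta$ be $\operatorname{sign}\Phi$ multiplied by $\min(1,\operatorname{dist}/\delta)$, where $\operatorname{dist}$ is the distance to the nearest zero of $\Phi$. Since $\Phi$ is Lipschitz,
$$\langle\Phi\Psi_\delta\rangle=\langle|\Phi|\rangle+O(\delta^2),\qquad\|\Psi_\delta'\|^2=O(\delta^{-1}),\qquad-\langle\phi'\Psi_\delta\rangle=\gamma\langle|\Phi|\rangle+O(\delta).$$
For (b), use (3.5) with $\sigma=0$ and $\Psi=\Psi_\delta$, pass to the limit along the sequence, and then let $\delta\to0$.

For (a), take $\delta=\nu^{2/3}$. The choice $\sigma=0$, $\Psi=\Psi_\delta$ first gives $\beta\le\beta_\infty+O(\nu)$. Now fix $\lambda$ of the form (3.3) with
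$$\bar\lambda=\langle\lambda|\Phi|\rangle/\langle|\Phi|\rangle>0 .$$
For fixed $s>0$ put $\sigma=s\nu$ and $\Psi=\Psi_\delta\sqrt{1+2\sigma\lambda}$. This is allowed for small $\nu$ because $\lambda$ is smooth and bounded. Then
$$\frac M{\langle|\Phi|\rangle}=1+s\bar\lambda\nu+O(\nu^{4/3}),\qquad R^2\le1+\tfrac12s^2\beta_\infty\nu+O(\nu^{4/3}),\qquad j=\gamma\langle|\Phi|\rangle\nu+O(\nu^{5/3}).$$
Inserting these in (3.5) gives
$$\beta\le\beta_\infty+\Big(\tfrac34s^2\beta_\infty^2-s\beta_\infty\bar\lambda+\tfrac13\gamma\Big)\nu+O(\nu^{4/3}).$$
The best choice is $s=2\bar\lambda/(3\beta_\infty)$, for which
$$\beta\le\beta_\infty-\frac{\bar\lambda^2-\gamma}{3\,Re}+O(Re^{-4/3}).\tag{3.7}$$

It remains to choose $\lambda$. Integration by parts gives
$$\bar\lambda=\pi\cos\vartheta+\frac{\big\langle r\,(\pi\Phi\cot\pi y-\frac12\phi)\operatorname{sign}\Phi\big\rangle}{\langle|\Phi|\rangle}\,\sin\vartheta .$$
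The supremum over $r$ is $\pi\cos\vartheta+\kappa\sin\vartheta$, and its maximum over $\vartheta$ is $(\pi^2+\kappa^2)^{1/2}$. This proves (3.6).

For the half-cosine force, $\phi'=-\pi^2\Phi$ and $\pi\Phi\cot\pi y=\phi$. Thus $\gamma=\pi^2$ and $\kappa=\pi/2$, so $C_\phi=\pi^2/12$. *QED.*

## 4. Flows that attain the limit

We now take $F=1$ and look for solutions independent of $x$. Write $\mathbf b=(v,w)$, $\nabla=(\partial_y,\partial_z)$ and $\nabla^\perp=(-\partial_z,\partial_y)$. Letter subscripts $y,z,t,Z,\tau,\theta$ denote derivatives. As in Bruè & De Lellis (2023), $\mathbf b$ is a two-dimensional flow that carries $u$ as a passive scalar.

Fix $2\le p<\infty$ and a smooth mean profile $Q(y)$ with
$$Q'(0)=Q'(1)=0,\qquad\Phi Q'\le0,\qquad\|Q\|^2=\langle|\Phi|\rangle .\tag{4.1}$$
There will be three parameters: a cutoff width $\delta$, a roll wavenumber $K$ and the viscosity. We let $\nu\to0$ first, then $K\to\infty$, and finally $\delta\to0$.

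### 4.1. Rolls and streaks

Let $\zeta(y)\in[0,1]$ be smooth, equal to $0$ within $\delta/2$ of the zeros of $\Phi$ and to $1$ beyond distance $\delta$, with $|\zeta'|\le C/\delta$. The functions
$$A=\zeta\sqrt{2|\Phi|},\qquad B=A\operatorname{sign}\Phi$$
are smooth. For $K\in(2\pi/L_z)\mathbb N$ put $Z=Kz$ and
$$u_0=Q+B\cos Z,\qquad\mathbf b_0=\big(A\cos Z,\,-K^{-1}A'\sin Z\big).$$
Then $\nabla\cdot\mathbf b_0=0$. Since $AB'=A'B$, direct calculation gives
$$\mathbf b_0\cdot\nabla\mathbf b_0-\nabla(A^2/2)=O(K^{-1}),\qquad\mathbf b_0\cdot\nabla u_0=(\zeta^2\Phi)'+AQ'\cos Z.\tag{4.2}$$

The term $(\zeta^2\Phi)'$ balances the applied force. The term $AQ'\cos Z$ is the production of streaks by the mean shear. To cancel it we must diffuse $u$ in the spanwise direction without diffusing $\mathbf b$.

Denote the two spanwise shears by
$$S=-A\sin Z,\qquad q=-B\sin Z .$$
We will produce an eddy diffusivity $\varrho^2$ in the variable $Z$, where $\varrho=\varrho_1(y)\varrho_2(Z)$. Choose $\varrho_1\in C_c^\infty(\{A\ne0\})$ so that $\varrho_1^2$ is within $\delta$ of $|Q'|$ in $L^p(\{A\ne0\})$. Let $\varrho_2$ be a $2\pi$-periodic cutoff of the zeros of $\sin Z$, of the same type as $\zeta$. On the support of $\varrho$ we then have $|S|\ge S_0>0$.

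By (4.1), $AQ'=-B|Q'|$. The force left over after diffusion is therefore
$$\mathcal G:=\mathbf b_0\cdot\nabla u_0-(\varrho^2q)_Z-\phi=\big[(\zeta^2\Phi)'-\phi\big]+B\big[(\varrho^2\sin Z)_Z-|Q'|\cos Z\big].\tag{4.3}$$
The functions $(\zeta^2\Phi)'-\phi$ and $(\varrho_2^2\sin Z)_Z-\cos Z$ are bounded uniformly in $\delta$ and are supported on sets of measure $O(\delta)$. Hence $\|\mathcal G\|_p\to0$ as $\delta\to0$. This norm does not depend on $K$.

### 4.2. Short waves

The diffusion will be supplied by short waves, which are amplified and then damped as the rolls shear them (Kelvin 1887; Orr 1907). The next lemma is a calculation in geometrical optics, in the spirit of Craik & Criminale (1986) and Lifschitz & Hameiri (1991), with the nonlinear terms retained.

Let $u_*,\mathbf b_*,P_*,\Theta$ be smooth functions of $(y,z,t)$, periodic in $z$, on a compact time interval. Suppose that
$$\nabla\cdot\mathbf b_*=0,\qquad D\Theta=0,\qquad\text{where }D=\partial_t+\mathbf b_*\cdot\nabla .$$
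Put $\mathbf n=(n_1,n_2)=\nabla^\perp\Theta$, $m=|\mathbf n|^2$ and $\partial_n=\mathbf n\cdot\nabla$, and assume that $m>0$.

For functions that also depend on an angle $\theta$, let $\{H\}$ be the mean over $\theta$ and $H^\circ=H-\{H\}$. The operators $D$, $\nabla$ and $\partial_n$ act at fixed $\theta$. Let $\mathcal A$ and $\chi$ be smooth functions of $(y,z,t,\theta)$ with zero mean in $\theta$, and set
$$\alpha=\mathcal A_\theta,\qquad N(H)=\alpha\,\partial_nH-(\partial_n\mathcal A)H_\theta .$$

**Lemma 4:** Fix $\mu>0$ and let $k=(\mu/\nu)^{1/2}$. There is a function $\Pi$, supported within the $(y,z,t)$-support of $\alpha$, such that the fields
$$u=u_*+\chi,\qquad\mathbf b=\mathbf b_*+\alpha\mathbf n+k^{-1}\nabla^\perp\mathcal A,\qquad P=P_*+k^{-1}\Pi,\tag{4.4}$$
evaluated at $\theta=k\Theta$, satisfy (2.1) with
$$g_1=R_u+O(k^{-1}),\qquad(g_2,g_3)=\mathbf R_0+m^{-1}R_1\mathbf n+O(k^{-1})$$
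uniformly as $\nu\to0$. Here
$$\begin{aligned}
R_u&=Du_*+D\chi+\alpha\,\partial_nu_*+N(\chi)-\mu m\chi_{\theta\theta}-\phi,\\
\mathbf R_0&=D\mathbf b_*+\nabla P_*+\nabla\cdot\big(\{\alpha^2\}\,\mathbf n\otimes\mathbf n\big),\\
R_1&=D(m\alpha)+\big[mN(\alpha)+\tfrac12\alpha^2\partial_nm\big]^\circ-\mu m^2\alpha_{\theta\theta}.
\end{aligned}$$

*Proof:* The field $\mathbf b-\mathbf b_*$ is the full skew gradient of $k^{-1}\mathcal A(y,z,t,k\Theta)$, so $\mathbf b$ is divergence free. We have
$$D\Theta=0,\qquad\mathbf n\cdot\nabla\Theta=0,\qquad\nabla^\perp\mathcal A\cdot\nabla\Theta=-\partial_n\mathcal A .$$
So for any smooth $H$ evaluated at $\theta=k\Theta$, the material derivative is $DH+N(H)+O(k^{-1})$. The viscous term is $\mu mH_{\theta\theta}+O(k^{-1})$. This gives $R_u$.

Up to $O(k^{-1})$, the residual of the $\mathbf b$ equation is $D\mathbf b_*+\nabla P_*+\mathbf H+\Pi_\theta\nabla\Theta$, where
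$$\mathbf H=D(\alpha\mathbf n)+\alpha\,\partial_n\mathbf b_*+N(\alpha\mathbf n)-\mu m\alpha_{\theta\theta}\mathbf n .$$
Integration by parts in $\theta$ gives $\{\mathbf H\}=\partial_n(\{\alpha^2\}\mathbf n)$. This yields $\mathbf R_0$, because $\nabla\cdot\mathbf n=0$.

Choose $\Pi$ with zero mean and $\Pi_\theta=-m^{-1}\mathbf H^\circ\cdot\nabla\Theta$. What remains of $\mathbf H^\circ$ is $m^{-1}(\mathbf n\cdot\mathbf H^\circ)\mathbf n$. Differentiating $D\Theta=0$ gives $D\mathbf n=\partial_n\mathbf b_*$, and hence
$$\mathbf n\cdot\big[D(\alpha\mathbf n)+\alpha\,\partial_n\mathbf b_*\big]=D(m\alpha).$$
It follows that $\mathbf n\cdot\mathbf H^\circ=R_1$. *QED.*

### 4.3. The pulses

**Scales.** Keep $\delta$ fixed, take $K$ large and set
$$\Lambda=(\ln K)^2,\qquad G=\Lambda K^{1/3},\qquad h=2G/K,\qquad a=h^{1/2},\qquad\mu=\Lambda^{-2}.$$
One pulse has amplitude $a$ and occupies the interval $|t|\le h/2$. We use the fast time $\tau=Kt\in[-G,G]$ and write $T=1+|\tau|$. The parameters satisfy
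$$Ka^3=(2\Lambda)^{3/2},\qquad\frac{Ka}{G^2}=\sqrt2\,\Lambda^{-3/2},\qquad\mu aG=\sqrt2\,\Lambda^{-1/2},\qquad\frac{\mu G^3}K=\Lambda,\qquad\mu hG^2=2\Lambda .$$

In this subsection, $H=O(f)$ means that $H$ and each of its derivatives in $(y,Z,\theta)$ are bounded by a constant times $f$. The constants do not depend on $K$ or $\tau$. Put
$$\mathcal E=\Lambda^{-1/2}+\Lambda^{3/2}T^{-2}.$$
Then
$$Ka^3T^{-2},\qquad Ka/G^2,\qquad\mu aT,\qquad a\Lambda^{3/2}\qquad\text{are all }O(\mathcal E).\tag{4.5}$$

**Amplitudes.** Let $\omega(\tau)=\omega_0(\tau/G)$, where $\omega_0\in C_c^\infty(-1,1)$ is even, takes values in $[0,1]$ and equals $1$ on $[-\frac12,\frac12]$. Write $\mathcal IH=\int_{-G}^\tau H\,d\tau'$.

On the support of $\varrho$, the function $m_0=1+S^2\tau^2$ is comparable to $T^2$. There we define
$$c=2\varrho\Big/\!\int_{-G}^G\frac{\omega}{m_0}\,d\tau,\qquad X=\mathcal I\Big(\frac{\omega c}{m_0}\Big),\qquad c_2=-\mathcal I\Big(\frac{\omega c^2\,\partial_Zm_0}{4m_0^2}\Big),$$
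$$\Sigma=\mathcal I\big(\tfrac12S\tau X_\tau^2\big),\qquad Y=\mathcal I\Big(\tfrac12X_\tau(qX)_Z-\tfrac12qXX_{\tau Z}-\frac{\omega c_2q}{m_0}\Big).$$
These functions extend smoothly by zero outside the support of $\varrho$. The function $aX$ is the amplitude of the displacement in $Z$ caused by the wave.

We have $c=O(1)$, and each integrand under $\mathcal I$ is $O(T^{-2})$. Hence
$$X,\ c_2,\ \Sigma,\ Y=O(1),\qquad X,\ Y=O(T^{-1})\quad\text{for }\tau\le0.\tag{4.6}$$
Near $\tau=-G$ we have $X=0$, and near $\tau=G$ we have $X=2\varrho$. The integrand of $\Sigma$ is odd in $\tau$, so $\Sigma$ vanishes near both ends. Thus a pulse displaces fluid across the rolls but, to leading order, leaves the rolls as it found them.

**Phase.** Set
$$\mathbf b_*=\mathbf b_0+\nabla^\perp(h\Sigma/K),$$
and let $\Theta$ solve $D\Theta=0$ with $\Theta=y$ at $t=0$. In the coordinates $(y,Z)$ the advecting velocity is $(A\cos Z,-A'\sin Z)+O(h)$. It follows that $\Theta-y=O(|t|)$ and that
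$$DH=KH_\tau+O(1)H_y+O(1)H_Z .$$
Substituting back into $D\Theta=0$ gives $\Theta_t=-A\cos Z+O(h)$, so $\Theta=y-tA\cos Z+O(h|t|)$. Consequently
$$\mathbf n=\big(S\tau+O(hT),\,1+O(h)\big),\qquad\partial_n=K\big(\partial_Z+O(h)\partial_y+O(h)\partial_Z\big).\tag{4.7}$$
In particular $m>0$ everywhere, and $m=m_0(1+O(h))$ on the support of $\varrho$.

**Viscous damping.** Fix a smooth function $\Gamma\ge0$ that equals $0$ for $\tau\le0$ and $\tau^3/3$ for $\tau\ge1$. Put
$$E=\omega\exp(-\mu S^2\Gamma/K).$$
On the support of $\varrho$,
$$E=O(1),\qquad1-E=O(\mu T^3/K),\qquad KE_\tau+\mu mE=\begin{cases}O(\mu T^2),&\tau\le0,\\O(\Lambda),&\tau\ge0.\end{cases}\tag{4.8}$$
The second estimate holds because $\mu T^3/K\ge\Lambda/8$ wherever $\omega\ne1$.

For the third estimate with $\tau\le0$, note that $E=\omega$, and that $K\omega'=O(K/G)=O(\mu T^2)$ on the support of $\omega'$. For $\tau\ge0$ the expression equals
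$$\mu(m-S^2\Gamma')E+K\omega'\exp(-\mu S^2\Gamma/K).$$
The first term is $O(\mu+\mu hT^2)=O(\Lambda)$. On the support of $\omega'$ the exponential is at most $\exp(-S_0^2\Lambda/24)$, which is smaller than any power of $1/K$.

**The remaining fields.** Finally set
$$\alpha=\frac\omega m\big(ac\cos\theta+hc_2\cos2\theta\big),\qquad\chi=-aEqX\cos\theta+hE^4Y\cos2\theta,$$
$$u_*=u_0+h\,\partial_Z\Big[q\Big(\frac{X^2}4-\varrho^2\,\frac{\tau+G}{2G}\Big)\Big],\qquad P_*=-\tfrac12A^2-\{\alpha^2\}n_2^2 .$$
Note that $\alpha=aX_\tau\cos\theta+O(hT^{-2})$.

**Lemma 5:** With these choices, $\mathbf R_0=O(\mathcal E)$, $m^{-1/2}R_1=O(\mathcal E)$ and $R_u=\mathcal G+O(\mathcal E)$.

*Proof:* Outside the support of $\varrho$ the claims follow from (4.2) and (4.3). We therefore work on that support.

*Step 1: the mean cross flow.* By (4.2), $D\mathbf b_*-\nabla(A^2/2)=(-Kh\Sigma_{\tau Z},0)+O(h)$.

The tensor $\{\alpha^2\}\mathbf n\otimes\mathbf n$ is $O(h)$, so its $y$ derivatives are $O(h)$. The $z$ derivative of its entry $\{\alpha^2\}n_2^2$ is cancelled by the pressure. By (4.7), its off-diagonal entry is
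$$\{\alpha^2\}n_1n_2=\tfrac12hS\tau X_\tau^2+O(h^2)=h\Sigma_\tau+O(h^2).$$
The $z$ derivative of $h\Sigma_\tau$ cancels $-Kh\Sigma_{\tau Z}$. Hence $\mathbf R_0=O(h+Kh^2)=O(a\Lambda^{3/2})$.

*Step 2: the oscillating cross flow.* The definition of $c_2$ gives
$$D(m\alpha)=-\tfrac14KhX_\tau^2\,\partial_Zm_0\cos2\theta+O(a)+O(Ka/G)\,\mathbf 1_{|\tau|\ge G/2}.$$
For a single harmonic $\alpha=f\cos\theta$, the quantity $N(\alpha)=f\partial_nf$ is independent of $\theta$. So only terms involving $c_2$ contribute to $N(\alpha)^\circ$, and $mN(\alpha)^\circ=O(Ka^3T^{-2})$. Next,
$$\big[\tfrac12\alpha^2\partial_nm\big]^\circ=\tfrac14KhX_\tau^2\,\partial_Zm_0\cos2\theta+O(Ka^3T^{-2}),\qquad\mu m^2\alpha_{\theta\theta}=O(\mu aT^2).$$
The two explicit terms cancel. Since $m^{1/2}$ is comparable to $T$,
$$m^{-1/2}R_1=O\big(a+Ka/G^2+Ka^3T^{-2}+\mu aT\big),$$
which is $O(\mathcal E)$ by (4.5).

*Step 3: the streamwise velocity.* Since $Kh=2G$, (4.3) gives
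$$Du_*-\phi=\mathcal G+\tfrac12Kh\,(qXX_\tau)_Z+O(h).\tag{4.9}$$
By (4.7),
$$\alpha\,\partial_nu_*=KaqX_\tau\cos\theta+Kh\,\frac{\omega c_2q}{m_0}\cos2\theta+O(Ka^3T^{-2}),$$
$$N(\chi)=-Kh\big[X_\tau(EqX)_Z\cos^2\theta+EqXX_{\tau Z}\sin^2\theta\big]+O(Ka^3T^{-2}).$$
By (4.8), replacing $E$ by $1$ in the last line costs $O(\mu hT)$. Adding the two lines and using the definition of $Y$, we get
$$\alpha\,\partial_nu_*+N(\chi)=KaqX_\tau\cos\theta-KhY_\tau\cos2\theta-\tfrac12Kh\,(qXX_\tau)_Z+O(\mathcal E).\tag{4.10}$$

The remaining terms are
$$\begin{aligned}D\chi-\mu m\chi_{\theta\theta}={}&-KaEqX_\tau\cos\theta+KhE^4Y_\tau\cos2\theta\\&+(KE_\tau+\mu mE)\big(-aqX\cos\theta+4hE^3Y\cos2\theta\big)+O(a).\end{aligned}$$
By (4.6) and (4.8), the product in the second line is $O(\mu aT)$ for $\tau\le0$ and $O(a\Lambda)$ for $\tau\ge0$. Since $X_\tau$ and $Y_\tau$ are $O(T^{-2})$, replacing $E$ by $1$ in the first line costs $O(\mu aT)$. Therefore
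$$D\chi-\mu m\chi_{\theta\theta}=-KaqX_\tau\cos\theta+KhY_\tau\cos2\theta+O(\mathcal E).\tag{4.11}$$
The sum of (4.9), (4.10) and (4.11) is $\mathcal G+O(\mathcal E)$. *QED.*

### 4.4. Passing to the limit

**Theorem 2:** Let $F=1$, let $L_x$ and $L_z$ be arbitrary, and let $Q$ satisfy (4.1). For every sufficiently small $\nu$ there is a smooth, time-periodic, $x$-independent solution of (2.1) with free-slip walls and a smooth perturbation $\mathbf g$, such that as $\nu\to0$
$$\sup_t\|\mathbf g(t)\|_p\to0\quad\text{for every }p<\infty,\qquad U^2\to3\langle|\Phi|\rangle,\qquad\beta\to\beta_\infty\frac{\langle\phi Q\rangle}{\|Q\|}.$$
If $\Phi\phi'\le0$, one may take $Q=\langle|\Phi|\rangle^{1/2}\phi$, and then $\beta\to\beta_\infty$. For such shapes $\beta_\infty$ is therefore exactly the largest limit of $\beta$ along solutions with $Re\to\infty$ and $\eta\to0$.

*Proof:* Insert the fields of section 4.3 into (4.4). Near the walls $\mathbf b=0$ and $u=Q$, so the boundary conditions hold.

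Near $\tau=\pm G$ the functions $\alpha$, $\chi$, $\Sigma$ and $\Pi$ vanish, and
$$u=u_0-h\,(q\varrho^2)_Z\,\frac{\tau\mp G}{2G}.$$
The fields therefore extend smoothly to all $t$ with period $h$. By Lemmas 4 and 5,
$$|\mathbf g|\le|\mathcal G|+C_\delta\big(\Lambda^{-1/2}+\Lambda^{3/2}T^{-2}\big)+C_{\delta,K}\,\nu^{1/2}.\tag{4.12}$$

The term $\Lambda^{3/2}T^{-2}$ is large for a small fraction of each period. To obtain a bound uniform in time, we stagger the pulses. The lines $Z\in\pi\mathbb Z$ divide the channel into $J=KL_z/\pi$ strips. Near these lines the solution equals the steady state $(u_0,\mathbf b_0,-A^2/2)$. So we may delay the solution and its force in strip number $i$ by $ih/J$ without losing smoothness.

At any instant, the values $\tau_i$ in the different strips are then equally spaced, modulo $2G$. Comparison with an integral gives
$$\frac1J\sum_i(1+|\tau_i|)^{-2}\le C\Big(\frac1G+\frac1J\Big).$$
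Hence (4.12) yields
$$\sup_t\|\mathbf g(t)\|_p\le\|\mathcal G\|_p+C_\delta\Big[\Lambda^{-1/2}+\Lambda^{3/2}\big(G^{-1}+J^{-1}\big)^{1/p}\Big]+C_{\delta,K}\,\nu^{1/2}.$$
The right side tends to zero when we let $\nu\to0$, then $K\to\infty$, then $\delta\to0$.

The velocity differs from $(Q+B\cos Z,\,A\cos Z,\,0)$ by at most $C_\delta a+C_{\delta,K}\nu^{1/2}$ everywhere. In the same limit, therefore,
$$U^2\to\|Q\|^2+2\langle|\Phi|\rangle=3\langle|\Phi|\rangle .$$
Smooth periodic solutions satisfy the energy balance exactly, so
$$\epsilon=\langle\phi u\rangle+\langle\mathbf g\cdot\mathbf u\rangle\to\langle\phi Q\rangle .$$
Together with $\|Q\|^2=\langle|\Phi|\rangle$, this gives the stated limit of $\beta$.

To obtain one family for all $p$, take $p=2,3,\dots$ in turn. For each $p$ choose $\delta$, then $K$, then $\nu_p$, so that all the errors above are below $1/p$ for $\nu\le\nu_p$. Arrange that $\nu_p$ decreases to zero, and use the $p$th construction for $\nu_{p+1}<\nu\le\nu_p$. The normalized $L^p$ norms increase with $p$, so this family has the required properties.

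The last assertion follows from Theorem 1(b). *QED.*

We add three remarks.

(i) Every harmonic $\phi=\sqrt2\cos n\pi y$ satisfies $\Phi\phi'\le0$. For the half-cosine force, the flows of Theorem 2 have $\beta\to\pi^2/\sqrt{216}$.

(ii) For an arbitrary shape, the Stokes profile $Q'\propto-\Phi$ satisfies (4.1) and gives a positive limit of $\beta$. We do not know whether $\beta_\infty$ is attained when $\Phi\phi'$ changes sign.

(iii) The construction draws on several earlier ideas. Steering ideal flows with small forces goes back to Shnirelman (1999). Armstrong & Vicol (2025) use short-lived shears to build an eddy diffusivity for a scalar. Weakly seeded pulses amplified by shear supply a Reynolds stress in the OpenAI blow-up construction, as presented by Lei & Ren (2026). In our construction the pulses have zero net stress in the cross plane at leading order, and they mix only the streamwise velocity.

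## 5. Comparison with earlier results and discussion

For the half-cosine force, the successive estimates of $\beta-\pi^2/\sqrt{216}$ at large $Re$ are as follows.

| Source | Upper estimate | Status |
|---|---|---|
| DES | $O(Re^{-4/5})$ | proved |
| Petrov *et al.* (2005) | $+2.158\,Re^{-1.28}$ | numerical fit, under an ansatz |
| Theorem 1 | $-\frac{\pi^2}{12}Re^{-1}+o(Re^{-1})$ | proved |

The proof of Theorem 1 also accounts for the fast convergence that Petrov *et al.* observed. Their multipliers are flat outside the boundary layers, which corresponds to $\vartheta=0$ and $\lambda=\pi$. In that case $\bar\lambda^2=\gamma$, so the $Re^{-1}$ term in (3.7) vanishes and a remainder $O(Re^{-4/3})$ is left. The critical wavenumber in Lemma 2 is given by $k^2=\pi/\sigma=\frac32\beta_\infty Re$, that is, $k\approx1.004\,Re^{1/2}$. They report the exponent $1.28$ and $k=1.0\,Re^{1/2}$. The negative correction comes from letting the multiplier vary across the interior by an amount of order $Re^{-1}$. We do not claim that the coefficient $\pi^2/12$ is optimal.

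The simulations of DES lie about a factor of three below $\beta_\infty$. Theorem 2 shows that no argument which is stable under small mean-square perturbations of the force can close this gap at infinite $Re$. The theorem does not decide whether $\beta_\infty$ can be approached with $\mathbf g$ exactly zero. It also says nothing about the stability of the flows we construct, and their perturbing forces are small in every finite $L^p$ norm but not pointwise.

In summary, for the half-cosine force every solution at sufficiently large Reynolds number has $\beta$ strictly below the DES constant, by a margin at least of order $Re^{-1}$. Once asymptotically vanishing perturbations of the force are admitted, that constant is the exact limit of the maximal dissipation factor.
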